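\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}^1(\mathbb{F}_p)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\uk}{\underline{k}}

\begin{document}
\title{A short proof of the interpolation formula for balanced triple product $p$-adic $L$-functions}
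\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greenberg and Seveso on the $p$-adic interpolation of triple product periods and central $L$-values at balanced weights, for families of finite slope and arbitrary tame level. The Euler factor is obtained, already factored, from the action of $\GL_2(\Z_p)$ on the projective line over $\Fp$. The only deep result used in the proof is Ichino's formula.

One of the Euler factors printed in the 2015 version of the theorem is incorrect, and we prove the theorem with its correct value. The formula for the central values is proved with no non-vanishing hypothesis and without shrinking the weight space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ be three $p$-adic families of $U_p$-eigenforms on a definite quaternion algebra $B$ which is split at $p$. At a typical integral weight $\uk=(k_1,k_2,k_3)$ they specialize to the $p$-stabilizations of three forms $f_1,f_2,f_3$ of level prime to $p$. Write $\alpha_j,\beta_j$ for the roots of the Hecke polynomial of $f_j$ at $p$, with $\alpha_j$ the $U_p$-eigenvalue. Assume that the nebentypes have trivial product and put $k^*=(k_1+k_2+k_3)/2$. The weight is \emph{balanced} if $k_j\le k^*$ for all $j$. There is then a trilinear period $t_{\uk}(f_1,f_2,f_3)$, whose square is expressed by Ichino's formula \cite{Ich} in terms of the central value of the triple product $L$-function.

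Following the work of Harris and Tilouine \cite{HT} on unbalanced weights, Greenberg and Seveso \cite{GS} attached to $\varphi$ three analytic functions $\cL_{p,i}(\varphi)$ of the weight. Their main result \cite[Theorem 6.4]{GS} says that these functions interpolate the periods, and that their squares interpolate the central values. We reprove it as Theorem \ref{T Main}. The formula for the periods is
\begin{equation}\label{F Intro}
\cL_{p,i}(\varphi)(\uk)=\frac{\alpha_i}{p+1}
\Bigl(1-\frac{\beta_1\beta_2\beta_3}{p^{k^*+2}}\Bigr)
\Bigl(1-\frac{\alpha_1\beta_2\beta_3}{p^{k^*+2}}\Bigr)
\Bigl(1-\frac{\beta_1\alpha_2\beta_3}{p^{k^*+2}}\Bigr)
\Bigl(1-\frac{\beta_1\beta_2\alpha_3}{p^{k^*+2}}\Bigr)\,t_{\uk}(f_1,f_2,f_3).
\end{equation}
The factor printed in \cite{GS} is different, and it is wrong (Remark \ref{R Correction}). We claim no novelty for the corrected factor, nor for the resulting fact that the three functions are proportional. The journal version \cite{GS20} speaks of a single balanced function, and the product of four terms in \eqref{F Intro} is displayed, for instance, in \cite[Theorem 1.1]{Mo}, which continues \cite{BM}. Our numbered references, and the detailed comparison below, are to the 2015 text \cite{GS}.

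For ordinary families there are two other approaches. Hsieh \cite{Hs} uses Hida theory and evaluates Ichino's local integrals, and Hsieh and Yamana \cite{HY} interpolate Garrett's integral. They obtain more explicit formulas, under additional hypotheses and by means of substantial local computations, but they do not treat general families of finite slope.

What is new here is the proof. We keep the definition of $\cL_{p,i}$ from \cite{GS}, and also the observation, made in the proof of \cite[Proposition 5.4]{GS}, that the $p$ terms of $U_p$ are supported on distinct residue discs. We use it to pass to classical forms at once, before anything has been computed. On classical forms the whole of $\GL_2(\Q_p)$ acts, so that we are free to exchange two points of $\PP$. One exchange produces one of the factors in \eqref{F Intro}, a second exchange produces another, and the remaining two are a value of the Hecke polynomial of $f_2$. As a result, the following parts of the original argument are not needed.

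\begin{itemize}
\item[$(A)$] The adjointness formula for Hecke operators on distribution-valued forms, and the theory of forms valued in completed tensor products to which it is applied \cite[\S 2.3, \S 4, Proposition 5.4--Corollary 5.6]{GS}. Of distributions we only use that they integrate power series term by term.
\item[$(B)$] The simultaneous expansion of three $p$-stabilizations \cite[Proposition 6.3]{GS}. It leads to a sum of eight terms, which must still be factored to reach \eqref{F Intro}.
\item[$(C)$] The case distinction, based on Jacquet's conjecture \cite{HK} and on Prasad's theorem \cite{Pr}, by which the central values are reached on a Zariski open set. These results enter only in Corollary \ref{C Test}, which recovers the application to test vectors.
\end{itemize}

Triples of distinct points of the projective line are familiar in this subject. They underlie the twisted diagonal cycles of Darmon and Rotger \cite{DR2} and the theta elements of \cite{Hs}, and they form an open orbit of the kind used in \cite{LRZ} and \cite{Ro}. Computing Euler factors from relations between degeneracy maps is also standard in the unbalanced setting (see \cite{DR1}). No result from these papers is used below.

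\section{Quaternionic forms and their $p$-adic families}

\subsection{Modular forms}

Let $p$ be any prime. Fix $B\otimes\Q_p=\mathrm{M}_2(\Q_p)$ and put $G=(B\otimes\A_f)^\times=G^p\times\GL_2(\Q_p)$. Let $\Sigma\subset\mathrm{M}_2(\Z_p)$ be the semigroup of matrices with non-zero determinant whose first column lies in $\Z_p^\times\times p\Z_p$, and set
\[
K=\GL_2(\Z_p),\qquad I=K\cap\Sigma=\Gamma_0(p\Z_p).
\]
For a right $\Sigma$-module $V$, the semigroup $G^p\times\Sigma$ acts on functions $u:G/B^\times\to V$ by
\begin{equation}\label{F Action}
(ug)(x)=u(gx)g_p .
\end{equation}
Let $M(V)$ be the space of functions fixed by some open compact subgroup of $G^p\times I$. If $\GL_2(\Q_p)$ acts on $V$, then \eqref{F Action} is an action of $G$ on $M(V)$.

Let $F$ be a complete extension of $\Q_p$. For $k\in\N$, let $V_k$ be the dual of the space of homogeneous polynomials over $F$ of degree $k$ in a row vector $w=(X,Y)$. The group $\GL_2(\Q_p)$ acts on $V_k$ by
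\begin{equation}\label{F Translate}
(\mu g)(h)=\mu\bigl(w\mapsto h(wg)\bigr).
\end{equation}
A \emph{nebentype} is a continuous character $\varepsilon:\widehat{\Z}^\times\to F^\times$ of finite order, trivial on $\Z_p^\times$. For $z\in\A_f^\times$ put $\langle z\rangle=z|z|_{\A_f}\in\widehat{\Z}^\times$, and let $M(V_k,\varepsilon)\subset M(V_k)$ be defined by
\begin{equation}\label{F Central}
u(zx)=\varepsilon(\langle z\rangle)\langle z\rangle_p^{-k}u(x).
\end{equation}
The scalar matrix $p\in\GL_2(\Q_p)$ acts on this space by $c=\varepsilon(\mathbf{p}')^{-1}p^k$, where the idele $\mathbf{p}'$ is $1$ at $p$ and $p$ at the other finite places.

Fix a $G$-invariant measure $dx$ on the compact space $G/B^\times$, with rational total mass. A function which is left invariant under an open compact subgroup has an integral, which is a finite sum of its values with rational coefficients. We also need the character
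\[
\nu:G\to\Z_p^\times,\qquad \nu(x)=|\nrd x|_{\A_f}^{-1}\det(x_p)^{-1}.
\]
It is trivial on $B^\times$ and on compact subgroups of $G^p$, and it equals $\det^{-1}$ on $K$.

\subsection{Homogeneous distributions}\label{SS Distributions}

Let $\cO$ be a commutative Banach $F$-algebra. A \emph{weight} is a continuous, hence locally analytic, character $\bk:\Z_p^\times\to\cO^\times$; we write it $s\mapsto s^{\bk}$ and use additive notation for weights. Put $W=\Z_p^\times\times\Z_p$. Let $\cD_{\bk}$ be the continuous $\cO$-dual of the space of locally analytic $h:W\to\cO$ with $h(sw)=s^{\bk}h(w)$. Since $W\Sigma\subset W$, it is a $\Sigma$-module by \eqref{F Translate}. A \emph{family} is an element of $M(\cD_{\bk},\varepsilon)^I$, where $\varepsilon$ refers to \eqref{F Central} with $\bk$ in place of $k$. For any $g\in\GL_2(\Q_p)$, formula \eqref{F Translate} still defines $\mu g$ as a functional on homogeneous functions on $Wg$. Thus \eqref{F Action} defines the \emph{translate} $\varphi g$ of a family $\varphi$.

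A function $h$ as above is determined by $h(1,z)$. For $n$ large this is, on each disc $b+p^n\Z_p$, a power series in $(z-b)/p^n$ whose coefficients tend to zero. Hence an element of $\cD_{\bk}$ amounts to a linear map from locally polynomial functions $\Z_p\to F$ to $\cO$ which is bounded, for each disc, on the powers of $(z-b)/p^n$ restricted to that disc. These values are its moments, and it integrates $h$ term by term. This has two consequences.

\begin{itemize}
\item[(i)] Integrating a locally analytic function in one of its variables leaves a locally analytic function of the others. So $\mu_1\otimes\mu_2\otimes\mu_3$ is defined, for distributions or their translates, by iterated integration.
\item[(ii)] Applying a continuous $F$-algebra map $\phi:\cO\to\cO'$ to the moments of $\mu$ gives $\phi\mu\in\cD_{\phi\circ\bk}$ with $(\phi\mu)(\phi\circ h)=\phi(\mu(h))$. In particular $\phi$ commutes with translations and with iterated integration.
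\end{itemize}

If $\cO'=F$ and $\phi\circ\bk=k\in\N$, we may restrict $\phi\mu$ to polynomials. This defines the specialization $\varphi\mapsto\varphi_k\in M(V_k,\varepsilon)^I$, which commutes with translations and with $G^p$.

\subsection{Hecke operators at $p$}

Identify $a\in\Fp=\{0,\dots,p-1\}$ with the line $(1:a)\in\PP$ and $\infty$ with $(0:1)$. The group $K$ acts on $\PP$ from the right, and the action is triply transitive. Put
\[
\pi_a=\begin{pmatrix}1&a\\0&p\end{pmatrix}\quad(a\in\Fp),\qquad
\pi_\infty=\omega=\begin{pmatrix}0&-1\\p&0\end{pmatrix}.
\]
For every $a\in\PP$, the matrix $\pi_0^{-1}\pi_a$ lies in $K$ and carries $0$ to $a$, while $\pi_0^{-1}I\pi_0$ is the stabilizer of $0$ in $K$. Therefore $\pi_a\gamma\in I\pi_{a\gamma}$ for $\gamma\in K$. For an $I$-invariant form or family $u$ this means that
\begin{equation}\label{F Permute}
(u\pi_a)\gamma=u\pi_{a\gamma}\qquad(a\in\PP,\ \gamma\in K).
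\end{equation}
For such $u$ we set
\[
u|U_p=\sum_{a\in\Fp}u\pi_a,\qquad u|T_p=u|U_p+u\omega .
\]
By \eqref{F Permute}, $u|T_p$ is $K$-invariant. On $K$-invariant forms $T_p$ is the usual Hecke operator. The matrix $\omega$, whose action is the Atkin--Lehner operator, normalizes $I$ and has square $-p$. Hence $u\omega^2=cu$ for $u\in M(V_k,\varepsilon)^I$.

\section{The classical trilinear form and the special value formula}

Fix nebentypes with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Let $\uk\in\N^3$ be balanced, with $k^*\in\N$, and put
\[
k_j^*=k^*-k_j,\qquad M_j=M(V_{k_j},\varepsilon_j),\qquad c_j=\varepsilon_j(\mathbf{p}')^{-1}p^{k_j},\qquad q=p^{k^*}.
\]
Note that $c_1c_2c_3=q^2$. Write $\delta(w,w')$ for the determinant of two row vectors. The polynomial
\[
\Delta_{\uk}(w_1,w_2,w_3)=\delta(w_2,w_3)^{k_1^*}\,\delta(w_1,w_3)^{k_2^*}\,\delta(w_1,w_2)^{k_3^*}
\]
has degree $k_j$ in $w_j$, and the diagonal action of $g$ multiplies it by $\det(g)^{k^*}$. For $u\in M_1\otimes M_2\otimes M_3$, regarded as a function on $G^3$, define
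\[
t_{\uk}(u)=\int_{G/B^\times}J_u(x)\,dx,\qquad J_u(x)=\nu(x)^{-k^*}u(x,x,x)(\Delta_{\uk}).
\]
For $g\in G$ acting diagonally we have $J_{ug}(x)=|\nrd g|_{\A_f}^{-k^*}J_u(gx)$. So $J_u$ is left invariant under an open compact subgroup, and the invariance of $dx$ gives
\begin{equation}\label{F Invariance}
t_{\uk}(u_1g,u_2g,u_3g)=q^{\operatorname{ord}_p\det g}\,t_{\uk}(u_1,u_2,u_3)\qquad(g\in\GL_2(\Q_p)).
\end{equation}

We now recall Ichino's formula. Let $\Pi=\Pi_1\otimes\Pi_2\otimes\Pi_3$, where the $\Pi_j$ are irreducible unitary automorphic representations of $B_\A^\times=(B\otimes\A)^\times$ whose central characters $\chi_j$ have trivial product. We always assume that the $\Pi_j$ are infinite dimensional, so that they correspond to cuspidal representations of $\GL_2$. Let $P(\xi)$ be the integral of an automorphic form $\xi$ over the diagonal $\A^\times\backslash B_\A^\times/B^\times$, for the Tamagawa measure. Factor this measure as $\prod_v dx_v$, and factor the Petersson pairing on $\Pi\times\Pi^\vee$, also taken for Tamagawa measures, as $\prod_v\langle\ ,\ \rangle_v$. All zeta and $L$-functions are completed.

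\begin{theorem}[{Ichino \cite[Theorem 1.1]{Ich}}]\label{T Ichino}
As bilinear forms on $\Pi\times\Pi^\vee$,
\[
P\otimes P=\frac{\zeta(2)^2L(1/2,\Pi)}{2^3L(1,\Pi,\mathrm{Ad})}\prod_v\mathcal{I}_v,\qquad
\mathcal{I}_v(\xi_v,\xi'_v)=\frac{L(1,\Pi_v,\mathrm{Ad})}{\zeta_v(2)^2L(1/2,\Pi_v)}\int_{\Q_v^\times\backslash B_v^\times}\langle\Pi_v(x_v)\xi_v,\xi'_v\rangle_v\,dx_v .
\]
\end{theorem}

No condition on the ramification of $B$ is required. If some $\Pi_v$ has no non-zero $B_v^\times$-invariant linear form, then $P$ and $\mathcal{I}_v$ both vanish.

To compare $P$ with $t_{\uk}$, fix a field embedding $F\subset\C$. It turns $B\subset\mathrm{M}_2(\Q_p)$ into a splitting of $B\otimes\C$, through which $B_\infty^\times$ acts on $V_k\otimes_F\C$. For $f\in M_1\otimes M_2\otimes M_3$ and $x=(x_1,x_2,x_3)\in(B_\A^\times)^3$, with finite part $x_{\mathrm{fin}}$, put
\[
\xi_f(x)=\prod_j|\nrd x_j|_\A^{k_j/2}\cdot\bigl(f(x_{\mathrm{fin}})x_px_\infty^{-1}\bigr)(\Delta_{\uk}),\qquad
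\xi'_f(x)=\xi_f(x)\prod_j\chi_j(\nrd x_j)^{-1},
\]
where $\chi_j(z)=\varepsilon_j(\langle z_{\mathrm{fin}}\rangle)\operatorname{sgn}(z_\infty)^{k_j}$. Then $\xi_f$ is an automorphic form with central characters $\chi_j$. (Rational points act on the right; $x\mapsto x^{-1}$ restores the usual convention.) We say that $f$ \emph{belongs to} $\Pi$ if $\xi_f\in\Pi$. This is the case for a product of three eigenforms and the representation attached to them. Then $\xi_f'\in\Pi^\vee$, because $\Pi_j^\vee=\Pi_j\otimes\chi_j^{-1}$. We write
\[
C(f)=\Bigl(\prod\nolimits_v\mathcal{I}_v\Bigr)(\xi_f,\xi'_f)
\]
for the product of the local integrals, denoted $\prod_v\alpha_v$ in \cite{GS}.

On the diagonal, the transformation law of $\Delta_{\uk}$ gives $\xi_f(x,x,x)=\xi'_f(x,x,x)=J_f(x_{\mathrm{fin}})$. Invariant measures on $\A_f^\times\backslash G/B^\times$ are proportional and the Tamagawa volume is $2$. Hence $P(\xi_f)=P(\xi'_f)=m\,t_{\uk}(f)$, where $m=2/\mathrm{vol}(G/B^\times)$ is the constant $m_{\mathbf{Z}_{\mathbf B}\backslash\mathbf{B},\infty}$ of \cite{GS}. For every $f$ belonging to $\Pi$ we conclude that
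\begin{equation}\label{F Special value}
t_{\uk}(f)^2=\frac{1}{2^3m^2}\,\frac{\zeta(2)^2L(1/2,\Pi)}{L(1,\Pi,\mathrm{Ad})}\,C(f).
\end{equation}

\section{The $p$-adic trilinear forms}

Fix $\cO$-valued weights $\bk_1,\bk_2,\bk_3,\bk^*$ with $2\bk^*=\bk_1+\bk_2+\bk_3$, and put $\bk_j^*=\bk^*-\bk_j$. Families over three algebras $\cO_j$, as in \cite{GS}, are brought to $\cO=\cO_1\widehat\otimes\cO_2\widehat\otimes\cO_3$ by \S\ref{SS Distributions}(ii). An \emph{arithmetic point} of weight $\uk\in\N^3$ is a continuous $F$-algebra map $\phi:\cO\to F$ which carries each $\bk_j$ to $k_j$ and $\bk^*$ to $k^*$. It is \emph{balanced} if $\uk$ is.

Define a function on $(\Q_p^2)^3$ by
\[
\Delta^\circ(w_1,w_2,w_3)=\delta(w_2,w_3)^{\bk_1^*}\,\delta(w_1,w_3)^{\bk_2^*}\,\delta(w_1,w_2)^{\bk_3^*}
\]
where the three determinants are units, and by $0$ elsewhere. It is locally analytic and homogeneous of weight $\bk_j$ in $w_j$, and $\gamma\in K$ multiplies it by $\det(\gamma)^{\bk^*}$. If $\psi_j$ is a translate of a family in $M(\cD_{\bk_j},\varepsilon_j)^I$, put
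\[
\bt(\psi_1,\psi_2,\psi_3)=\int_{G/B^\times}\nu(x)^{-\bk^*}\bigl(\psi_1(x)\otimes\psi_2(x)\otimes\psi_3(x)\bigr)(\Delta^\circ)\,dx\in\cO .
\]
As for $t_{\uk}$, this is a finite sum and it is invariant under the diagonal action of $K$. The trilinear forms of Greenberg and Seveso are
\[
\cL_{p,1}(\varphi)=\bt(\varphi_1\omega,\varphi_2,\varphi_3),\qquad
\cL_{p,2}(\varphi)=\bt(\varphi_1,\varphi_2\omega,\varphi_3),\qquad
\cL_{p,3}(\varphi)=\bt(\varphi_1,\varphi_2,\varphi_3\omega),
\]
for $\varphi=\varphi_1\otimes\varphi_2\otimes\varphi_3$. Indeed $\delta$ is a unit on $W\times W\omega$, so that $\Delta^\circ$ restricts to each of the three kernels of \cite[\S 5]{GS}.

The next lemma is the only computation with distributions that we need.

\begin{lemma}\label{L Specialization}
Suppose that $\varphi_j|U_p=\ba_j\varphi_j$ with $\ba_j\in\cO$. Let $\phi$ be a balanced point, $\alpha_j=\phi(\ba_j)$ and $u_j=\varphi_{j,k_j}$. Then
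\[
\alpha_1\alpha_2\,\phi(\cL_{p,3}(\varphi))=\sum_{a,b\in\Fp,\ a\ne b}t_{\uk}(u_1\pi_a,u_2\pi_b,u_3\omega).
\]
\end{lemma}

\begin{proof}
The eigenvalue equations give
\begin{equation}\label{F Expand}
\ba_1\ba_2\,\cL_{p,3}(\varphi)=\sum_{a,b\in\Fp}\bt(\varphi_1\pi_a,\varphi_2\pi_b,\varphi_3\pi_\infty).
\end{equation}
The term $(a,b)$ involves only the restriction of $\Delta^\circ$ to $W\pi_a\times W\pi_b\times W\pi_\infty$. For each $a\in\PP$, the elements of $W\pi_a$ reduce modulo $p$ to non-zero vectors of the line $a$. If $a=b$, then $p$ divides $\delta(w_1,w_2)$ and the restriction is zero. If $a\ne b$, all three determinants are units, and $\phi$ carries the restriction to the polynomial $\Delta_{\uk}$.
\end{proof}

\begin{remark}
By \eqref{F Permute} and triple transitivity, each term of \eqref{F Expand} with $a\neq b$ equals $\bt(\varphi_1\pi_0,\varphi_2\pi_1,\varphi_3\pi_\infty)$. The same term computes $\cL_{p,1}$ and $\cL_{p,2}$. Hence $\ba_2\ba_3\cL_{p,1}(\varphi)=\ba_1\ba_3\cL_{p,2}(\varphi)=\ba_1\ba_2\cL_{p,3}(\varphi)$ over any $\cO$.
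\end{remark}

\section{Proof of the interpolation formula}

\subsection{$p$-stabilizations and Euler factors}

In this subsection the balanced weight $\uk$ is fixed and $t=t_{\uk}$. We use nothing about $t$ except trilinearity and \eqref{F Invariance}. Every statement therefore remains true when the roles of the three indices are permuted.

\begin{lemma}\label{L Rules}
For $u_j\in M_j^I$ and $f_j\in M_j^K$ we have
\begin{align}
t(u_1\omega,u_2\omega,u_3)&=\frac{q}{c_3}\,t(u_1,u_2,u_3\omega),\label{R1}\\
\sum_{a\in\Fp}t(u_1\pi_a,u_2\pi_a,u_3\omega)&=t(u_1\omega,u_2\omega,u_3|U_p),\label{R2}\\
t(u_1|U_p,f_2,u_3\omega)&=t(u_1\omega,f_2,u_3|U_p),\label{R3}\\
(p+1)\,t(f_1,f_2,f_3\omega)&=t(f_1,f_2,f_3|T_p).\label{R4}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{R1}, write $u_3=c_3^{-1}(u_3\omega)\omega$ and apply \eqref{F Invariance} to $\omega$. Given $a\in\Fp$, choose $\gamma\in K$ exchanging $a$ and $\infty$. By \eqref{F Permute} and \eqref{F Invariance},
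\[
t(u_1\pi_a,u_2\pi_a,u_3\omega)=t(u_1\omega,u_2\omega,u_3\pi_a),\qquad
t(u_1\pi_a,f_2,u_3\omega)=t(u_1\omega,f_2,u_3\pi_a),
\]
and $t(f_1,f_2,f_3\omega)=t(f_1,f_2,f_3\pi_a)$. Summing over $a$ gives the other three identities.
\end{proof}

Fix $\alpha_1,\alpha_2,\alpha_3\in F^\times$ and put $\beta_j=pc_j/\alpha_j$ and $\lambda_j=\alpha_j+\beta_j$. Let $M_j^\#\subset M_j^K$ be the eigenspace $T_p=\lambda_j$. The \emph{$p$-stabilization} of $f\in M_j^\#$ is $f-\alpha_j^{-1}f\omega$. The following fact is standard.

\begin{lemma}\label{L Old}
The $p$-stabilization maps $M_j^\#$ into the eigenspace $U_p=\alpha_j$ of $M_j^I$. If $\alpha_j^2\ne c_j$, it is a bijection between the two.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $f$ be $K$-invariant and $u=f-\alpha^{-1}f\omega$. Since $\omega\pi_a\in pK$, we have $(f\omega)|U_p=pcf$, and so
\[
u|U_p-\alpha u=f|T_p-\lambda f .
\]
This proves the first assertion. On $M^I$ we have $(1-\alpha^{-1}\omega)(\alpha+\omega)=\alpha-c/\alpha$. If this scalar is not zero, then $1-\alpha^{-1}\omega$ is invertible, and the preimage $f$ of an eigenvector $u$ is a multiple of $\alpha u+u\omega=u|T_p$. Thus $f$ is $K$-invariant, and the displayed identity shows that $f\in M^\#$.
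\end{proof}

Define
\[
e_0=1-\frac{pq}{\alpha_1\alpha_2\alpha_3},\qquad
e_1=1-\frac{q\alpha_1}{c_1\alpha_2\alpha_3},\qquad
e_2=1-\frac{q\alpha_2}{c_2\alpha_1\alpha_3},\qquad
e_3=1-\frac{q\alpha_3}{c_3\alpha_1\alpha_2}.
\]
Because $c_1c_2c_3=q^2$, these are the four brackets of \eqref{F Intro}, in the same order.

\begin{proposition}\label{P Euler}
Let $u_j\in M_j^I$ satisfy $u_j|U_p=\alpha_ju_j$. Then
\begin{equation}\label{E1}
\frac{1}{\alpha_1\alpha_2}\sum_{a,b\in\Fp,\ a\ne b}t(u_1\pi_a,u_2\pi_b,u_3\omega)=e_3\,t(u_1,u_2,u_3\omega).
\end{equation}
If each $u_j$ is the $p$-stabilization of $f_j\in M_j^\#$, then moreover
\begin{align}
t(u_1,u_2,u_3\omega)&=e_1\,t(u_1,f_2,u_3\omega),\label{E2}\\
t(u_1,f_2,u_3\omega)&=\frac{\alpha_3}{p+1}\,e_0e_2\,t(f_1,f_2,f_3).\label{E3}
\end{align}
\end{proposition}

\begin{proof}
The sum over all pairs $(a,b)$ is $\alpha_1\alpha_2\,t(u_1,u_2,u_3\omega)$. By \eqref{R2} and \eqref{R1}, the pairs with $a=b$ contribute $(q\alpha_3/c_3)\,t(u_1,u_2,u_3\omega)$. This proves \eqref{E1}.

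By \eqref{R1} and \eqref{R3},
\[
t(u_1,f_2\omega,u_3\omega)=\frac{q}{c_1}\,t(u_1\omega,f_2,u_3)=\frac{q\alpha_1}{c_1\alpha_3}\,t(u_1,f_2,u_3\omega).
\]
As $u_2=f_2-\alpha_2^{-1}f_2\omega$, this proves \eqref{E2}.

Finally, substitute $u_1=f_1-\alpha_1^{-1}f_1\omega$ and $u_3\omega=f_3\omega-c_3\alpha_3^{-1}f_3$. By \eqref{R4}, together with \eqref{R1} for the term $t(f_1\omega,f_2,f_3\omega)$,
\[
t(u_1,f_2,u_3\omega)=\Bigl(\lambda_3-\frac{(p+1)c_3}{\alpha_3}-\frac{q\lambda_2}{c_2\alpha_1}+\frac{c_3\lambda_1}{\alpha_1\alpha_3}\Bigr)\frac{t(f_1,f_2,f_3)}{p+1}.
\]
Insert $\lambda_j=\alpha_j+pc_j/\alpha_j$ for $j=1,3$. The multiples of $c_3/\alpha_3$ cancel. With $X=q/(c_2\alpha_1\alpha_3)$, the bracket becomes
\[
\alpha_3-\frac{q\lambda_2}{c_2\alpha_1}+\frac{pc_1c_3}{\alpha_1^2\alpha_3}
=\alpha_3(1-\lambda_2X+pc_2X^2)=\alpha_3(1-\alpha_2X)(1-\beta_2X)=\alpha_3e_2e_0 .\qedhere
\]
\end{proof}

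\subsection{The interpolation theorem}

Fix $\ba_1,\ba_2,\ba_3\in\cO$. Let $\mathbf{M}$ be the tensor product over $\cO$ of the eigenspaces $U_p=\ba_j$ in $M(\cD_{\bk_j},\varepsilon_j)^I$, so that $\cL_{p,i}:\mathbf{M}\to\cO$ is linear. For $\varphi\in\mathbf{M}$, let $M_\varphi$ be the $\cO[(G^p)^3]$-module that it generates.

Let $\phi$ be a balanced point with $\alpha_j=\phi(\ba_j)\ne0$ for all $j$. For $i=1,2,3$ put
\begin{equation}\label{F Euler}
\cE^{(1)}_{p,i}=e_i,\qquad \cE^{(2)}_{p,i}=\frac{\alpha_i}{p+1}\prod_{0\le j\le3,\ j\ne i}e_j .
\end{equation}
We say that $\varphi\in\mathbf{M}$ is \emph{old} at $\phi$ if its specialization $\varphi_{\uk}$ is the $p$-stabilization of some $\varphi^\#\in M_1^\#\otimes M_2^\#\otimes M_3^\#$. We call $\phi$ \emph{regular} if, in addition to being balanced with all $\alpha_j\neq0$, it satisfies $\alpha_j^2\ne c_j$ for all $j$. At a regular point every $\varphi$ is old and $\varphi^\#$ is unique, by Lemma \ref{L Old}. Let $\mathcal{X}$ be the weight space of $\Z_p^\times$ over $F$.

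\begin{theorem}\label{T Main}
Let $i\in\{1,2,3\}$.
\begin{itemize}
\item[$(1)$] Let $\phi$ be a balanced point of weight $\uk$ with $\alpha_1\alpha_2\alpha_3\neq0$. If $\varphi\in\mathbf{M}$ is old at $\phi$, then
\begin{equation}\label{T Claim 1}
\phi(\cL_{p,i}(\varphi))=\cE^{(1)}_{p,i}\,\cE^{(2)}_{p,i}\,t_{\uk}(\varphi^\#).
\end{equation}
\item[$(2)$] If $\cO$ is a reduced affinoid algebra in which the regular points are Zariski dense, then \eqref{T Claim 1} characterizes $\cL_{p,i}$ on $\mathbf{M}$. They are dense whenever $\Sp(\cO)$ is a connected open affinoid of $\mathcal{X}^3$ containing an arithmetic point and the $\ba_j$ are non-zero.
\item[$(3)$] In the situation of $(1)$, suppose that $\varphi^\#$ belongs to $\Pi$. Then every $\psi\in M_\varphi$ is old at $\phi$, with a $\psi^\#$ belonging to $\Pi$, and
\begin{equation}\label{T Claim 2}
\phi(\cL_{p,i}(\psi))^2=\bigl(\cE^{(1)}_{p,i}\cE^{(2)}_{p,i}\bigr)^2\,\frac{1}{2^3m^2}\,\frac{\zeta(2)^2L(1/2,\Pi)}{L(1,\Pi,\mathrm{Ad})}\,C(\psi^\#).
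\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take $i=3$. By linearity, Lemma \ref{L Specialization} and \eqref{E1} give
\begin{equation}\label{F All points}
\phi(\cL_{p,3}(\varphi))=e_3\,t_{\uk}\bigl(\varphi_{\uk}\cdot(1,1,\omega)\bigr),
\end{equation}
while \eqref{E2} and \eqref{E3} give $t_{\uk}(\varphi_{\uk}\cdot(1,1,\omega))=\cE^{(2)}_{p,3}\,t_{\uk}(\varphi^\#)$. For $i=1,2$, permute the indices in the same argument.

(2) An element of a reduced affinoid algebra is determined by its values on a Zariski dense set. For the second assertion, let $\uk^0$ be the weight of an arithmetic point. For $N$ large, every $\uk\in\uk^0+2(p-1)p^N\N^3$ lies in $\Sp(\cO)$. It is an arithmetic point, since the specialization of $\bk^*$ differs from $k^*$ by a $\{\pm1\}$-valued character, which is trivial by continuity. Adding $2(p-1)p^n(1,1,1)$, with $n$ large, makes $\uk$ balanced and its entries large, and moves it $p$-adically as little as we wish. So the balanced points with all $k_j$ above any given bound are dense in the ball $\uk^0+2p^N\Z_p^3$. This ball is Zariski dense, as $\Sp(\cO)$ is smooth and connected. In particular we may choose $\uk^0$ so that $\ba_1\ba_2\ba_3$ does not vanish there. For $N$ large the $|\ba_j|$ are then constant on the ball, whereas $|c_j|=|p|^{k_j}$. Hence the balanced points just constructed are regular once the $k_j$ are large.

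(3) Specialization and $p$-stabilization commute with $(G^p)^3$. For $\psi=\sum_n r_n\varphi g_n$ we may therefore take $\psi^\#=\sum_n\phi(r_n)\varphi^\#g_n$. It belongs to $\Pi$, because $\xi_{fg}$ is a multiple of a translate of $\xi_f$. Now square \eqref{T Claim 1} and apply \eqref{F Special value}.
\end{proof}

\begin{remark}\label{R Correction}
The factor $\cE^{(1)}_{p,3}=1-\varepsilon_3(\mathbf{p}')p^{k_3^*}\alpha_3/(\alpha_1\alpha_2)$ is the one in \cite{GS}. There, as here, $\cE^{(2)}_{p,3}$ is the ratio of $t(u_1,u_2,u_3\omega)$ to $t(f_1,f_2,f_3)$. Its evaluation in \cite[Proposition 6.3]{GS} omits, among other things, the factors $q/c_j$ and $p+1$ of \eqref{R1} and \eqref{R4}. For a direct check, take $\uk=0$, the constant functions $f_j=1$, and $\alpha_j=p$. Then $u_j=1-p^{-1}$ and the ratio is $(1-p^{-1})^3$, in agreement with \eqref{F Euler}. For $p=3$ this is $8/27$, while the printed expression gives $50/27$. The discrepancy also affects cusp forms: if the $\alpha_j$ are units and all $k_j^*>0$, the correct factor is congruent to $\alpha_3$ modulo $p$, and the printed one to $\alpha_3-\alpha_1/\alpha_2-\alpha_2/\alpha_1$.
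\end{remark}

\begin{remark}
With this correction, Theorem \ref{T Main} contains \cite[Theorem 6.4]{GS}. In that statement \eqref{T Claim 2} is asserted on a non-empty Zariski open set, under a hypothesis on the central values and on $B$. Part (3) shows that the whole space will do and that the hypothesis can be dropped.

We have spelled out some conditions which are implicit in \cite{GS}. Its formulas presuppose that $\alpha_j\ne0$, that $\varphi^\#$ exists, and that the $\Pi_j$ are infinite dimensional (which is automatic for $k_j>0$). Where $\varphi^\#$ does not exist, \eqref{F All points} still holds. That $\bk^*$ specializes to $k^*$ is the convention of \cite[\S 4.3]{GS}; at any given integral weight it can be arranged by twisting $\bk^*$ by a quadratic character. Finally, uniqueness requires a density assumption, since a reduced $\cO$ may have no arithmetic point at all.
\end{remark}

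We close with the application to test vectors, which is not needed for Theorem \ref{T Main}. Say that $B$ is \emph{Prasad's algebra} for $\Pi$ if every $\Pi_v$ has a non-zero $B_v^\times$-invariant linear form. We use two published results. First, if $B$ is Prasad's algebra for $\Pi$ and $L(1/2,\Pi)\ne0$, then $P\ne0$ on $\Pi$ (\cite{HK}, \cite{HK2}, with the dichotomy of \cite{Pr}). Second, a non-zero invariant trilinear form on three unramified principal series does not vanish on the product of the spherical vectors \cite[Theorem 1.3]{Pr}.

\begin{corollary}\label{C Test}
Let $\cO$ be affinoid. Suppose that at one point as in Theorem \ref{T Main}$(3)$ we have $\varphi^\#\ne0$, $e_0e_1e_2e_3\ne0$ and $L(1/2,\Pi)\ne0$, and that $B$ is Prasad's algebra for $\Pi$. Then the Zariski open set on which $\cL_{p,i}(M_\varphi)$ does not vanish is non-empty. At each of its points to which Theorem \ref{T Main}$(3)$ applies, the central value is non-zero and $B$ is Prasad's algebra.
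\end{corollary}

\begin{proof}
At the given point, $P$ is non-zero on a pure tensor of $\Pi$. We may take this tensor to be invariant under the diagonal $B_\infty^\times$, by averaging, and under $K^3$, by the second result above. The vectors with these two invariance properties form an irreducible $(G^p)^3$-module, because the invariants in $\Pi_\infty$ and in $\Pi_p$ are lines. This module contains $\xi_{\varphi^\#}$, which is non-zero since the $(B_\infty^\times)^3$-translates of $\Delta_{\uk}$ span all polynomials of tridegree $\uk$. Hence $t_{\uk}(\varphi^\#g)\ne0$ for some $g\in(G^p)^3$, and \eqref{T Claim 1} shows that $\cL_{p,i}(\varphi g)$ does not vanish at the point.

At any point as in the last assertion, \eqref{T Claim 1} gives $t_{\uk}(\psi^\#)\ne0$ for some $\psi\in M_\varphi$. So $P\ne0$, and by Theorem \ref{T Ichino} the central value and all the $\mathcal{I}_v$ are non-zero.
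\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} D. Barrera Salazar and S. Molina Blanco, \emph{Triple product $p$-adic $L$-functions for Shimura curves over totally real number fields}, arXiv:1908.00091.

\bibitem{DR1} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems I: A $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 779--832.

\bibitem{DR2} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems II: The Birch and Swinnerton-Dyer conjecture for Hasse--Weil--Artin $L$-functions}, J. Amer. Math. Soc. \textbf{30} (2017), 601--672.

\bibitem{GS} M. Greenberg and M. A. Seveso, \emph{Triple product $p$-adic $L$-functions for balanced weights}, arXiv:1506.05681, version of June 2015.

\bibitem{GS20} M. Greenberg and M. A. Seveso, \emph{Triple product $p$-adic $L$-functions for balanced weights}, Math. Ann. \textbf{376} (2020), 103--176.

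\bibitem{HK} M. Harris and S. S. Kudla, \emph{The central critical value of a triple product $L$-function}, Ann. of Math. (2) \textbf{133} (1991), 605--672.

\bibitem{HK2} M. Harris and S. S. Kudla, \emph{On a conjecture of Jacquet}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press (2004), 355--371.

\bibitem{HT} M. Harris and J. Tilouine, \emph{$p$-adic measures and square roots of special values of triple product $L$-functions}, Math. Ann. \textbf{320} (2001), 127--147.

\bibitem{Hs} M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. \textbf{143} (2021), 411--532.

\bibitem{HY} M.-L. Hsieh and S. Yamana, \emph{Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture}, OCAMI Preprint Series 19-6 (2019).

\bibitem{Ich} A. Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. \textbf{145} (2008), 281--307.

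\bibitem{LRZ} D. Loeffler, R. Rockwood and S. L. Zerbes, \emph{Spherical varieties and $p$-adic families of cohomology classes}, arXiv:2106.16082.

\bibitem{Mo} S. Molina Blanco, \emph{Finite slope triple product $p$-adic $L$-functions over totally real number fields}, arXiv:2003.08338.

\bibitem{Pr} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990), 1--46.

\bibitem{Ro} R. Rockwood, \emph{Spherical varieties and non-ordinary families of cohomology classes}, arXiv:2204.07116.

\end{thebibliography}
\end{document}
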